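\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}
\title{An arithmetic obstruction to solving Schubert problems over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schubert problem on a Grassmannian can always be posed so that all of its solutions are real, or so that all are $p$-adic. We show that Schubert problems on flag varieties behave very differently over global fields. For every global function field $K$ of odd characteristic and every $\eps>0$, we construct a Schubert problem such that, whichever flags over $K$ are used to pose it transversally, the proportion of solutions defined over $K$ is less than $\eps$. This gives a negative answer to a question of Sottile. The same conclusion holds over number fields if the Bombieri--Lang conjecture is true.
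\end{abstract}
\maketitle

\section{Introduction}

The two lines meeting four lines in $\PP^3$ can be made rational over any field with at least four elements, and the construction is short. Choose two skew lines, mark four points on each so that the two cross-ratios differ, and join corresponding points. The first three joins lie on a unique quadric surface, which does not contain the fourth. The two lines we started with are therefore the only transversals. Nothing was required of the field except that it have enough elements.

Sottile asked over which fields an enumerative problem can be solved in this sense \cite[Section 7]{Sottile}. He found two families of Schubert problems that can be solved over any field $K$ for which $\#\PP^1(K)$ exceeds the number of solutions, and he asked whether the same holds more generally. A positive answer would imply that Schubert problems can be solved over every infinite field. In this paper, we show that they cannot.

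To state the results, we fix some terminology. A \emph{Schubert problem} is a list $\Omega_1,\ldots,\Omega_s$ of Schubert varieties in a variety of partial flags of a vector space, whose codimensions add up to the dimension of that variety and whose intersection number $c$ is positive. An \emph{instance} is a tuple $(E^1,\ldots,E^s)$ of complete flags. Its \emph{solutions} are the geometric points of $\Omega_1(E^1)\cap\cdots\cap\Omega_s(E^s)$. An instance is \emph{transverse} if it has exactly $c$ solutions, and the problem is \emph{generically transverse} if a general instance is. We call a transverse instance defined over $K$ \emph{$\eps$-rational} if at least $\eps c$ of its solutions are defined over $K$. In the language of \cite{Vakil}, a problem is \emph{enumerative over $K$} when it has a $1$-rational instance.

\begin{tm}\label{thm:function}
Let $K$ be a global function field of odd characteristic, and let $\eps>0$. There is a Schubert problem which is generically transverse over $\Kb$ and has no $\eps$-rational instance over $K$.
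\end{tm}

The problem in Theorem~\ref{thm:function} has a dense set of transverse instances over $K$. It also has a transverse instance over $\overline{\FF}_p$, so it is enumerative over some finite field of the same characteristic. The obstruction is thus an arithmetic one. Taking $\eps=1$ answers Sottile's question.

\begin{co}\label{cor:sottile}
For every odd prime $p$, there is a generically transverse Schubert problem which is not enumerative over the infinite field $\FF_p(t)$.
\end{co}

For number fields our result is conditional. By the Bombieri--Lang conjecture we mean the statement that the rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.

\begin{tm}\label{thm:number}
Assume the Bombieri--Lang conjecture. For every number field $K$ and every $\eps>0$, there is a Schubert problem with no $\eps$-rational instance over $K$.
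\end{tm}

\begin{rmk}
The earlier results on this question that we know of are positive. Fulton asked how many solutions of an enumerative problem can be real \cite[\S7.2]{Fulton}. Sottile showed that all can be real for Schubert problems of lines \cite[Theorem C]{Sottile}. Vakil proved that every Schubert problem on a Grassmannian is enumerative over $\mathbf{R}$, over $\mathbf{Q}_p$, over algebraically closed fields and over suitable finite fields of each characteristic \cite{Vakil}. He also described a conjectural extension to flag varieties. Generic transversality on flag varieties in every characteristic appears in the recent preprint \cite{Weight}. For our problems we check it directly.

Our examples live on flag varieties with several steps. We do not decide the question for Grassmannians, in characteristic $2$, or unconditionally over $\mathbf{Q}$.
\end{rmk}

Two things must be done to prove these theorems. Diophantine methods give at best that rational points lie in a proper closed subset, whereas we must exclude every instance, however special. The following principle closes this gap over any infinite field.

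\begin{tm}\label{thm:density}
Let $K$ be an infinite field and let $0<\eps<1$. Suppose that a Schubert problem is generically transverse, and that its $\eps$-rational instances over $K$ are not Zariski dense. Then there is a generically transverse Schubert problem, on a flag variety with one more step, which has no $2\eps$-rational instance over $K$.
\end{tm}

The proof rests on Belkale's construction of a basis of invariants from a transverse Schubert intersection \cite{BelkaleInv}. Posing a second problem on the flags induced by a solution of a first is also a known device; see \cite{Richmond}.

It remains to find one problem whose $\eps$-rational instances are not dense. We build it from the four-subspace examples of Derksen recorded in \cite{Vakil}. Its solutions are indexed by products of $3\times 3$ matrices, and they are rational only when certain discriminants are squares. Let $Q_0(x)=x_2^2-4x_1x_3$ and $e_1=(1,0,0)$. Define
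\[
T_{r,N}=\bigl\{(g_{t,j})\in \GL_3(K)^{rN} : Q_0(g_{r,j_r}\cdots g_{1,j_1}e_1)\text{ is a square in $K$ for all } j_1,\ldots,j_r\bigr\},
\]
where $1\le t\le r$ and $1\le j\le N$.

\begin{tm}\label{thm:squares}
Let $K$ be a global function field of odd characteristic. There are $r$ and $N$ such that $T_{r,N}$ is not Zariski dense in $\GL_3^{rN}$.
\end{tm}

This statement is related to B\"uchi's problem on square values of quadratic polynomials. Vojta treated that problem over function fields of characteristic zero using symmetric differentials \cite{Vojta}. In characteristic $p$, Frobenius produces additional solutions \cite{PV,SV,PW}, and uniform bounds for rational points on curves can fail \cite{CUV}. In B\"uchi's problem the polynomial is evaluated at constants. Here it is evaluated at points whose heights are not controlled. We show that long products of matrices have much larger height than some of their factors, by a convexity argument on cubes in the spirit of Enflo \cite{Enflo}. We then use an auxiliary differential polynomial, as Osgood and Steinmetz did for moving targets \cite{Osgood,Steinmetz}. Over number fields, the corresponding step is the fibered power argument of Caporaso, Harris and Mazur \cite{CHM}, in the form due to Abramovich \cite{Abramovich}.

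\subsection{Outline}
Section~\ref{sec:density} proves Theorem~\ref{thm:density}. Section~\ref{sec:chain} constructs the Schubert problem attached to $T_{r,N}$. In Section~\ref{sec:heights}, we extract from a sufficiently general point of $T_{r,N}$ a quadratic form of large height whose values at many points of small height lie in one square class. In Section~\ref{sec:moving}, we show that such forms cannot exist. Section~\ref{sec:proofs} assembles the proofs of the remaining theorems and ends with an example.

\section{Invariants of flags and the density of rational instances}\label{sec:density}

\subsection{Preliminaries on Schubert problems}\label{sec:prelim}
Let $\Fl_k$ be the variety of complete flags in $k$-space. We will use the following standard facts.
\begin{enumerate}
\item[(S1)] Schubert varieties are normal and Cohen--Macaulay \cite[Chapter 3]{BK}. The \emph{incidence variety} of pairs (instance, solution) is a locally trivial fibration over the partial flag variety, with fiber a product of Schubert varieties. It is therefore irreducible and normal.
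\item[(S2)] A list of Schubert varieties is a Schubert problem exactly when the general fiber of the incidence variety over $\Fl_k^s$ is finite and non-empty. In that case $c$ is the degree of this map, and $c$ does not depend on the ground field. Every problem is generically transverse in characteristic zero \cite{Kleiman}. Problems on Grassmannians are generically transverse in every characteristic \cite{BelkaleHorn,Vakil}.
\item[(S3)] A finite fiber of a proper surjective morphism of degree $d$, from an irreducible variety to a normal one, has at most $d$ points. This follows from Stein factorization and \cite[II.6.3]{Shafarevich}.
\item[(S4)] For a transverse instance the intersection scheme is reduced, by the Cohen--Macaulay property. Hence each solution is a smooth point of each Schubert variety, and the tangent spaces there intersect in zero.
\end{enumerate}

For a partition $\lambda=(\lambda_1\ge\cdots\ge\lambda_k=0)$, let $L(\lambda)$ be the line bundle on $\Fl_k$ with fiber $\bigotimes_a (E_a/E_{a-1})^{-\lambda_a}$ at the flag $E$. Call $\lambda$ \emph{strict} if its $k$ parts are distinct.

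\subsection{An invariant vanishing on the rational instances}
Fix a problem $\mathcal P=(\Omega_1,\ldots,\Omega_s)$ on flags in $k$-space as in Theorem~\ref{thm:density}, with intersection number $c$. Let $Z\subsetneq\Fl_k^s$ be the closure of its $\eps$-rational instances. Since $K$ is infinite, $Z$ is stable under $\GL_k$. Appending a trivial condition to $\mathcal P$ replaces $Z$ by $Z\times \Fl_k$ and changes nothing else.

\begin{lm}\label{lm:invariant}
After appending a trivial condition, there are strict partitions $\lambda^1,\ldots,\lambda^s$, with $k$ dividing $\sum|\lambda^i|$, and a non-zero $\SL_k$-invariant section $f$ of $L=L(\lambda^1)\boxtimes\cdots\boxtimes L(\lambda^s)$ which vanishes on $Z$.
\end{lm}

\begin{proof}
The sections of a sufficiently ample line bundle which vanish on $Z$ form a non-zero $\SL_k$-module. It contains an eigenvector for a Borel subgroup. By Frobenius reciprocity, this eigenvector extends to an invariant section of a line bundle on $\Fl_k^s\times\Fl_k$, and the extension vanishes on $Z\times\Fl_k$. Multiply it by the determinants of the maps $E^i_a\oplus E^j_{k-a}\to \Kb^k$, for all $i\ne j$ and $0<a<k$. This makes all the partitions strict. Finally take the $k$th power.
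\end{proof}

Let $I_n=H^0(\Fl_k^s,L^n)^{\SL_k}$ and $c_n=\dim I_n$. Tensor products of the modules $H^0(\Fl_k,L(\lambda))$ have good filtrations, so $c_n$ is independent of the characteristic \cite[II.4.16, II.4.21]{Jantzen}. By the Littlewood--Richardson rule, $c_n$ is the intersection number of the Schubert classes of $n\lambda^1,\ldots,n\lambda^s$ on $\Gr(k,k+\ell)$, where $k\ell=n\sum|\lambda^i|$. The numbers $c_n$ are positive and grow at most polynomially. We may therefore fix $n\ge1$ with
\begin{equation}\label{eq:ratio}
c_{n-1}>(1-\eps)c_n .
\end{equation}

Put $\mu^i=n\lambda^i$ and $d(i,a)=\ell+a-\mu^i_a$. For a complete flag $F$ in $V=K^{k+\ell}$, let
\[
\Sigma_i(F)=\{U\in\Gr(k,V):\dim U\cap F_{d(i,a)}\ge a\text{ for all }a\}.
\]
Let $\Sigma_i^\circ(F)$ be the open subset where equality holds for all $a$. Because $\mu^i$ is strict, this is the smooth locus of $\Sigma_i(F)$ \cite[Theorem 9.3.1]{BL}. A solution $U$ lying in every $\Sigma_i^\circ(F^i)$ carries complete flags $E^i_a=U\cap F^i_{d(i,a)}$. Choosing a basis of $U$, we obtain a point $E(U)\in\Fl_k^s$.

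\begin{lm}[Belkale \cite{BelkaleInv}]\label{lm:belkale}
Let $(F^i)$ be a transverse instance of $(\Sigma_1,\ldots,\Sigma_s)$. No non-zero element of $I_n$ vanishes at $E(U)$ for all solutions $U$.
\end{lm}

We include the proof, since we need it in positive characteristic.

\begin{proof}
By (S4), every solution lies in all the $\Sigma_i^\circ(F^i)$. Fix a solution $U'$. The image $G^i_a$ of $F^i_{d(i,a)}$ in $V/U'$ has dimension $\ell-\mu^i_a$. For $E\in\Fl_k^s$, let $T_i(E)$ be the space of $\varphi\in\Hom(\Kb^k,V/U')$ with $\varphi(E^i_a)\subset G^i_a$ for all $a$. It has codimension $|\mu^i|$. The determinant of
\[
\Hom(\Kb^k,V/U')\longrightarrow\bigoplus_i \Hom(\Kb^k,V/U')/T_i(E)
\]
is an element $\Theta_{U'}$ of $I_n$.

At $E=E(U')$ the $T_i$ are the tangent spaces of the Schubert varieties, so $\Theta_{U'}(E(U'))\ne0$ by (S4). If $U\neq U'$ is another solution, the non-zero map $U\to V/U'$ lies in every $T_i(E(U))$, so $\Theta_{U'}(E(U))=0$. The $c_n$ sections $\Theta_{U'}$ thus form a basis of $I_n$, on which evaluation at the points $E(U)$ is diagonal and invertible.
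\end{proof}

\subsection{Adding a step}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Consider pairs $(X,U)$, where $U\in\Gr(k,V)$ and $X$ is a partial flag in $U$ of the type occurring in $\mathcal P$. Let $\Omega_i'(F)$ be the set of pairs for which there is a complete flag $E$ in $U$ with $E_a\subset F_{d(i,a)}$ for all $a$ and $X\in\Omega_i(E)$. This set is the image of an irreducible projective variety, and it is stable under the stabilizer of $F$. Hence it is a Schubert variety.

Let $\mathcal Y'$ and $\mathcal Y$ be the incidence varieties of $(\Omega'_i)$ and $(\Sigma_i)$. Forgetting $X$ gives a proper map $\mathcal Y'\to\mathcal Y$. Over a point with $U$ in all the $\Sigma_i^\circ$, its fiber is the intersection defined by the instance $E(U)$ of $\mathcal P$. Moving the $F^i$ by the stabilizer of $U$ shows that $E(U)$ is general when the point is general. So $\mathcal Y'\to\mathcal Y$ is surjective and generically \'etale of degree $c$. By (S2), $(\Omega_i')$ is a generically transverse Schubert problem with intersection number $cc_n$.

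Take a transverse instance of it over $K$. By (S1) and (S3), there are at most $c_n$ possibilities for $U$, and at most $c$ solutions over each. Both bounds must be equalities. Hence the instance is transverse for $(\Sigma_i)$, and each $E(U)$ is a transverse instance of $\mathcal P$.

By Lemma~\ref{lm:belkale}, evaluation at the points $E(U)$ is injective on the subspace $fI_{n-1}\subset I_n$. So $f(E(U))\neq0$ for at least $c_{n-1}$ of the $U$. Consider such a $U$. If it is not defined over $K$, no solution over it is. If it is defined over $K$, then $E(U)$ is an instance over $K$ outside $Z$, and fewer than $\eps c$ solutions over $U$ are defined over $K$. By \eqref{eq:ratio}, the total number of solutions defined over $K$ is at most $\eps c\,c_n+(c_n-c_{n-1})c<2\eps c\,c_n$.
\end{proof}

\section{A Schubert problem whose solutions are products of matrices}\label{sec:chain}

In this section $K$ is an infinite field of characteristic not $2$, and $r\ge1$ and $M\ge2$ are integers.

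\subsection{Four subspaces}

\begin{lm}\label{lm:four}
Let $A,B,C,D$ be general subspaces of dimensions $M+3$, $M$, $M+6$, $M+3$ in a space $W$ of dimension $2M+6$. Put $P=A\cap C$ and $P'=C\cap D$. Over $\Kb$ there is a decomposition
\[
W=P\oplus P'\oplus U_1\oplus\cdots\oplus U_M,\qquad \dim P=\dim P'=3,\quad \dim U_i=2,
\]
with $A+B=P\oplus U_1\oplus\cdots\oplus U_M$. The $6$-dimensional subspaces $Y$ meeting $A,B,C,D$ in dimensions at least $3,2,4,3$ are exactly the
\[
Y=\langle x\rangle\oplus\langle x'\rangle\oplus U_I,\qquad x\in P,\quad x'\in P',\quad |I|=2,
\]
where $x,x'\neq0$ and $U_I=\bigoplus_{i\in I}U_i$. If $A,B,C,D$ and $Y$ are defined over $K$, so is $U_I$.
\end{lm}

\begin{proof}
We have $W=C\oplus B=A\oplus D$. Let $e$ be the projection onto $C$ along $B$, and $f$ the projection onto $A$ along $D$. The operator $\theta=(e-f)^2$ acts by $0$ on $P$ and by $1$ on $P'$.

Suppose $b\in B$ is an eigenvector of $(1-e)f|_B$ with eigenvalue $\lambda\ne0,1$. Then $b$ and $fb$ span a plane on which
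\[
e=\begin{bmatrix}0&-\lambda\\0&1\end{bmatrix},\qquad f=\begin{bmatrix}0&0\\1&1\end{bmatrix},\qquad \theta=\lambda .
\]
No line in this plane is stable under both $e$ and $f$, and the plane meets each of the four subspaces in a line. Direct sums of such planes with $P$ and $P'$ give examples in which $(1-e)f|_B$ has $M$ distinct eigenvalues other than $0$ and $1$, so this holds in general. The resulting planes $U_i$, together with $P$ and $P'$, are the eigenspaces of $\theta$.

The conditions on $Y$ force $Y=(Y\cap C)\oplus(Y\cap B)=(Y\cap A)\oplus(Y\cap D)$. So $Y$ is stable under $e$ and $f$, and it is the sum of some of the $U_i$, a subspace of $P$ and a subspace of $P'$. The dimensions of $Y\cap B$, $Y\cap A$ and $Y\cap D$ determine the dimensions of these summands. The converse is clear. Finally, $U_I=\theta(\theta-1)Y$.
\end{proof}

Let $\Lambda\subset W$ be a general subspace of codimension $7$. Then $\Lambda\cap U_I=0$, and $(\Lambda+U_I)\cap(P\oplus P')$ is the graph of an isomorphism $g_I\colon P\to P'$. The subspace $Y$ of Lemma~\ref{lm:four} meets $\Lambda$ non-trivially if and only if $x'$ is proportional to $g_Ix$.

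\begin{lm}\label{lm:dominant}
For disjoint pairs $I_1,\ldots,I_N$, the rational map $\Lambda\mapsto(g_{I_1},\ldots,g_{I_N})$ to $\Hom(P,P')^N$ is dominant.
\end{lm}

\begin{proof}
Given isomorphisms $g_j\colon P\to P'$, choose a linear map $W\to P\oplus P'\oplus\Kb$ which is the identity on $P\oplus P'$ and sends $U_{I_j}$ isomorphically onto $\operatorname{graph}(g_j)\oplus\Kb$. Its kernel $\Lambda$ has $g_{I_j}=g_j$.
\end{proof}

\subsection{The chain problem}
Put $d_t=t(2M+3)$, and let $V$ have dimension $d_r+5$. Consider flags
\[
X_1\subset Y_1\subset X_2\subset\cdots\subset Y_r\subset X_{r+1}\subset Y_{r+1}\subset V
\]
with $\dim X_t=d_{t-1}+1$, $\dim Y_t=d_{t-1}+6$ for $t\le r$, and $\dim Y_{r+1}=d_r+3$.

\begin{df}
The \emph{chain problem} $\mathcal C_{r,M}$ imposes the following conditions on these flags. Here $1\le t\le r$ and $1\le i\le 3$.
\[
\begin{array}{l|l|l}
\text{subspace}&\text{size}&\text{conditions}\\ \hline
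A_t&\dim=M+3&X_t\cap A_t\ne0,\ \ \dim Y_t\cap A_t\ge3,\ \ A_t\subset X_{t+1}\\
B_t&\dim=M&\dim Y_t\cap B_t\ge2,\ \ B_t\subset X_{t+1}\\
C_t&\operatorname{codim}=d_{t-1}+M&X_t\cap C_t\ne0,\ \ \dim Y_t\cap C_t\ge4\\
D_t&\operatorname{codim}=d_{t-1}+M+3&\dim Y_t\cap D_t\ge3\\
\Lambda_t&\operatorname{codim}=d_{t-1}+7&Y_t\cap\Lambda_t\ne0\\
A_{r+1}&\dim=3&X_{r+1}\cap A_{r+1}\ne0,\ \ \dim Y_{r+1}\cap A_{r+1}\ge2\\
L_i&\dim=2&Y_{r+1}\cap L_i\ne0\\
S&\operatorname{codim}=2&X_1\subset S
\end{array}
\]
\end{df}

For a fixed flag, each row describes a Schubert variety in the Grassmannian of the subspace concerned. The corresponding subset of $\GL(V)$ is irreducible, so for a fixed subspace the row defines a Schubert variety of flags.

We now solve a general instance. Let $V_t=\sum_{s\le t}(A_s+B_s)$, which has dimension $d_t$. The conditions give $V_{t-1}\subset X_t$. The subspaces with index $t$ meet $V_{t-1}$ trivially, so we may test their conditions in $V/V_{t-1}$. Let $P_t\subset V/V_{t-1}$ be the intersection of the images of $A_t$ and $C_t$ for $t\le r$, and let $P_{r+1}$ be the image of $A_{r+1}$. Each $P_t$ has dimension $3$, and $X_t/V_{t-1}$ is a line $\langle x_t\rangle$ in $P_t$. The last row says that $x_1$ spans $P_1\cap S$.

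Let $W_t\subset V/V_{t-1}$ be the preimage of $P_{t+1}\subset V/V_t$. It has dimension $2M+6$, and it contains $Y_t/V_{t-1}$ because $Y_t\subset X_{t+1}$. The space $W_t$ does not depend on $C_t$, $D_t$ or $\Lambda_t$. So $A_t,B_t,C_t,D_t,\Lambda_t$ induce general subspaces of $W_t$, of the dimensions considered above, with $P=P_t$. The summand $P'$ maps isomorphically onto $P_{t+1}$. Thus each pair $I$ gives an isomorphism $g_{t,I}\colon P_t\to P_{t+1}$. Given $X_t$, the possible $Y_t$ and $X_{t+1}$ correspond to the choice of a pair $I_t$, and then $x_{t+1}$ is proportional to $g_{t,I_t}x_t$.

For the last step, write $V/V_r=P_{r+1}\oplus L_3$. The images of $L_1$ and $L_2$ are the graphs of general maps $\alpha,\beta\colon L_3\to P_{r+1}$. The conditions force $Y_{r+1}/V_r=\langle y,\alpha y,\beta y\rangle$ for some non-zero $y\in L_3$. This space contains $x_{r+1}$ exactly when
\[
\Phi(x_{r+1})(y):=\det(x_{r+1},\alpha y,\beta y)=0 .
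\]
The map $\Phi\colon P_{r+1}\to\Sym^2L_3^*$ is an isomorphism, as the example $\alpha y=(y_1,y_2,0)$, $\beta y=(0,y_1,y_2)$ shows. For general $S$, each of the finitely many binary forms $\Phi(x_{r+1})$ has two distinct roots. A general instance therefore has exactly $2\binom M2^r$ solutions, in every characteristic other than $2$. By (S2), $\mathcal C_{r,M}$ is a generically transverse Schubert problem.

\begin{pr}\label{pr:chain}
Suppose that $T_{r,N}$ is not Zariski dense, and let $\eps>0$. For $M$ sufficiently large, the $\eps$-rational instances of $\mathcal C_{r,M}$ over $K$ are not Zariski dense.
\end{pr}

\begin{proof}
Let $\mathcal B$ be a dense open set of instances to which the description above applies. After shrinking $\mathcal B$, we can choose bases of the $P_t$ and of $L_3$ which are regular functions on $\mathcal B$, defined over $K$, and independent of the $\Lambda_t$. We arrange that $P_1\cap S=\langle e_1\rangle$, and that $\Phi(x)=x_1y_1^2+x_2y_1y_2+x_3y_2^2$ up to a scalar. The discriminant of $\Phi(x)$ is then $Q_0(x)$ up to a square.

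Let $\widetilde{\mathcal B}\to\mathcal B$ be the finite \'etale cover parametrizing, for each $t$, an ordered list of $N$ disjoint pairs $I_{t,j}$. The matrices $g_{t,I_{t,j}}$ define a morphism $\gamma\colon\widetilde{\mathcal B}\to\GL_3^{rN}$. By Lemma~\ref{lm:dominant}, $\gamma$ is dominant on every irreducible component. So the image in $\mathcal B$ of $\gamma^{-1}(\overline{T_{r,N}})$ is a proper closed subset. We show that it contains every $\eps$-rational instance in $\mathcal B$.

For such an instance, call a sequence $(I_1,\ldots,I_r)$ \emph{good} if it belongs to a solution defined over $K$. The proportion of good sequences is at least $\eps$. By averaging, we can choose $M'=\lfloor M/2\rfloor$ disjoint pairs for each $t$ so that at least $\eps M'^{\,r}$ of the sequences formed from them are good. A theorem of Erd\H{o}s \cite{Erdos} states that, for $M'$ large in terms of $r,N,\eps$, any subset of $\{1,\ldots,M'\}^r$ of density at least $\eps$ contains a product of $r$ sets of size $N$. We obtain pairs $I_{t,j}$, for $1\le j\le N$, such that all $N^r$ sequences formed from them are good.

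By Lemma~\ref{lm:four}, each $U_{I_{t,j}}$ is defined over $K$, and hence so is each matrix $g_{t,I_{t,j}}$. For a good sequence, $\Phi(x_{r+1})$ has a root in $\PP^1(K)$, so $Q_0(x_{r+1})$ is a square. The matrices therefore form a point of $T_{r,N}$.
\end{proof}

\section{Heights of products and descent by Frobenius}\label{sec:heights}

Throughout this section and the next, $K$ is a global function field of odd characteristic $p$. For a place $v$, write $v(a)=\deg(v)\operatorname{ord}_v(a)$. For a non-zero vector, matrix or form $x$, let $v(x)$ be the minimum of $v$ on its coordinates, and let $h(x)=-\sum_v v(x)$ be its projective height. This is a non-negative integer which vanishes only for constant points, and it extends to $\Kb$ in the usual way.

A \emph{frame} in $K^d$ is a list of $d+1$ vectors of which any $d$ are independent. By Cramer's rule, a matrix carrying the standard frame to a given one, up to scalars, has height at most the sum of the heights of the vectors of the frame. We also have $h(g^{-1})\le(d-1)h(g)$.

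For $g\in\GL_d(K)$, let $\rho_v(g)$ be the difference between the largest and smallest valuations of the eigenvalues of $g$. Put $\rho(g)=\sum_v\rho_v(g)$.

\subsection{Growth of products}
Let $a_{s,0},a_{s,1}$ be elements of a group, for $1\le s\le m$. For $\sigma\in\{0,1\}^m$, write $a_\sigma=a_{m,\sigma_m}\cdots a_{1,\sigma_1}$. We denote the average over $\sigma$ by $\mathbf E$.

\begin{lm}\label{lm:cat}
Suppose the $a_{s,i}$ are isometries of a $\mathrm{CAT}(0)$ space, and that $a_{s,1}a_{s,0}^{-1}$ moves every point by at least $\ell_s$. Then for all points $o$ and $o'$,
\[
\mathbf E\,d(o',a_\sigma o)\ge\tfrac18\Bigl(\sum_s\ell_s^2\Bigr)^{1/2}.
\]
\end{lm}

\begin{proof}
Fix $\tau>0$ with $\tau\ge\mathbf E\,d(o',a_\sigma o)$, and set $\phi(x,y)=(\tau^2+d(x,y)^2)^{1/2}$. Let $x',x''$ be points at distance $D$, with midpoint $x$. Write $\phi'=\phi(x',y)$, $\phi''=\phi(x'',y)$ and $\psi=(\phi'+\phi'')/2$. Minkowski's inequality gives $(d(x',y)+d(x'',y))^2\le4\psi^2-4\tau^2$, whence $(\phi'-\phi'')^2\le D^2(1-\tau^2/\psi^2)$. The $\mathrm{CAT}(0)$ inequality now gives
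\[
\phi(x,y)^2\le\frac{\phi'^2+\phi''^2}{2}-\frac{D^2}{4}\le\psi^2-\frac{\tau^2D^2}{4\psi^2},
\qquad\text{so}\qquad
\phi(x,y)\le\psi-\frac{\tau^2D^2}{8\psi^3}.
\]

Put $x_m=o'$, and let $x_{s-1}$ be the midpoint of $a_{s,0}^{-1}x_s$ and $a_{s,1}^{-1}x_s$. These two points are at distance at least $\ell_s$. Let $F_s=\mathbf E\,\phi(x_s,a_{s,\sigma_s}\cdots a_{1,\sigma_1}o)$. Averaging the inequality above and using the convexity of $\psi^{-3}$, we get $F_{s-1}\le F_s-\tau^2\ell_s^2/(8F_s^3)$. Since $\tau\le F_0\le\cdots\le F_m\le2\tau$, summing over $s$ yields $\tau\ge\sum\ell_s^2/(64\tau)$.
\end{proof}

\begin{lm}\label{lm:growth}
There is an absolute constant $c_0>0$ with the following property. Let $a_{s,i}\in\GL_6(K)$ satisfy $\rho(a_{s,1}a_{s,0}^{-1})\ge\rho_0$ for $1\le s\le m$. Let $w_1,\ldots,w_7$ be a frame in $K^6$, and let $\Psi\colon K^6\to K^e$ be linear and injective. Then $h(\Psi a_\sigma w_i)\ge c_0\sqrt m\,\rho_0$ for some $\sigma$ and $i$.
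\end{lm}

\begin{proof}
Discarding coordinates does not increase heights, so we may assume $\Psi\in\GL_6(K)$. Let $A$ carry the standard frame to $(w_i)$. Then $h(\Psi a_\sigma A)\le\sum_ih(\Psi a_\sigma w_i)$, so it suffices to bound $\mathbf E\,h(\Psi a_\sigma A)$ from below.

The building of $\operatorname{PGL}_6(K_v)$ is a $\mathrm{CAT}(0)$ space \cite[Theorem 11.16]{AB}. Let $o$ be its standard vertex. We scale the metric so that $d_v(o,go)$ is the Euclidean norm, modulo constant vectors, of the vector of valuations of the elementary divisors of $g$. The entries of that vector range over an interval of length $\delta_v(g)=-v(g)-v(g^{-1})$, so
\[
\tfrac12\delta_v(g)\le d_v(o,go)\le3\delta_v(g).
\]
Since $\delta_v(g^n)\ge n\rho_v(g)$ for all $n$, the element $g$ moves every point by at least $\rho_v(g)/2$. Moreover $\sum_v\delta_v(g)=h(g)+h(g^{-1})\le6h(g)$. Lemma~\ref{lm:cat} and the Cauchy--Schwarz inequality give
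\[
18\,\mathbf E\,h(\Psi a_\sigma A)\ge\sum_v\mathbf E\,d_v(\Psi^{-1}o,a_\sigma Ao)\ge\frac1{16\sqrt m}\sum_v\sum_s\rho_v(a_{s,1}a_{s,0}^{-1})\ge\frac{\sqrt m\,\rho_0}{16}.\qedhere
\]
\end{proof}

\subsection{Derivations and generic tuples}
Fix a separating element $t_0\in K$. For a power $q$ of $p$, define a derivation $\partial_q$ of the subfield $K^q$ of $q$th powers by $\partial_q(a^q)=(da/dt_0)^q$. Its kernel is $K^{pq}$. With $e_v=\max(0,v(dt_0))$, every $f\in K^q$ satisfies
\begin{equation}\label{eq:deriv}
v(\partial_qf)\ge v(f)-q\deg v-qe_v,\qquad\text{and}\qquad v(\partial_qf)\ge-qe_v\ \text{ if }v(f)\ge0 .
\end{equation}
A vector is \emph{normalized} if its first non-zero coordinate is $1$. The \emph{level} of a non-constant normalized vector is the largest $q$ such that its coordinates lie in $K^q$. The level is at most the height.

Let $x$ and $w$ be tuples of elements of $K$. We say that $x$ is \emph{$n$-generic over $w$} if every polynomial $P$ over $\FF_p$ of degree at most $n$ with $P(x,w)=0$ satisfies $P(\,\cdot\,,w)=0$ identically. If $w$ is empty, we say that $x$ is \emph{$n$-generic}. Only finitely many polynomials are involved, so a Zariski dense set contains $n$-generic points for every $n$.

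We identify the space $\mathrm M_3$ of $3\times3$ matrices with $9$-space, and we write $\mathcal S$ for the $45$-dimensional space of quadratic forms on it. For a non-degenerate ternary form $Q$ and a non-zero vector $x$, let $[Q,x]\in\mathcal S$ be the form $g\mapsto Q(gx)$. For $u\in\mathcal S$, let $du_z$ be its differential at $z$. For an endomorphism $\xi$ of $9$-space, put $(\xi u)(z)=du_z(\xi z)$.

\subsection{A form of large height}

\begin{df}\label{df:config}
Let $n\ge10$. An \emph{$n$-configuration} consists of a number $H\ge1$, vectors $z_1,\ldots,z_n\in K^9$ with first coordinate $1$, a normalized form $u\in\mathcal S$ over $K$, and powers $q_1,\ldots,q_n\le H$ of $p$, with the following properties.
\begin{enumerate}
\item The remaining $8n$ coordinates of the $z_j$ form an $n$-generic tuple, and $h(z_j)\le H$.
\item $h(u)\ge nH$.
\item Every product $u(z_j)u(z_k)$ is a square in $K$.
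\item Both $u$ and $z_j$ have coordinates in $K^{q_j}$, and $u'=\partial_{q_j}u$ does not depend on $j$. We put $z_j'=\partial_{q_j}z_j$.
\item One of the following holds.
\begin{enumerate}
\item $u'=0$, and $z_j'\ne0$ for all $j$.
\item There is no endomorphism $\xi$ of $K^9$ such that $u'+\xi u\in Ku$ and $z'_j-\xi z_j\in Kz_j$ for ten values of $j$.
\end{enumerate}
\item There are $A\in\GL_9(K)$, $a,b\in\GL_3(K)$, a vector $x\ne0$ and a non-degenerate $Q$, all over $K$, such that $u\circ A$ is proportional to $[Q\circ b,ax]$, and $(a,b)$ is $n$-generic over $((z_j),(z_j'),A,x,Q)$.
\end{enumerate}
\end{df}

Condition (5) rules out the possibility that the whole configuration is a $p$th power after a change of coordinates.

\begin{pr}\label{pr:config}
If $T_{r,N}$ is Zariski dense for all $r$ and $N$, then $n$-configurations exist for all $n\geq 10$.
\end{pr}

\begin{proof}
Choose $m$ large in terms of $n$, and put $r=2m+4$. Then choose $N$ large, and finally $d$ large. Let $(g_{t,j})\in T_{r,N}$ be $d$-generic. Put
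\[
\rho_s=\max_{j,k}\rho(g_{s,j}g_{s,k}^{-1}),
\]
and let $t$ minimize $\rho_s$ among $2\le s\le r-1$. Write $g_j=g_{t,j}$ for $1\le j\le2n+10$.

\emph{The points.} For a set $R$ of ten of these indices, let $A_R\in\GL_9(K)$ carry $(g_j)_{j\in R}$ to the standard frame, up to scalars. Let $z_j^R$ be the normalization of $A_Rg_j$. For $j\notin R$ these vectors have first coordinate $1$, are non-constant, and satisfy the genericity condition in (1), because $d$ is large. Let $H$ be the maximum of all the $h(z_j^R)$.

We claim that $H\le C\rho_t$ for an absolute constant $C$. The $z_j^R$ do not depend on the linear coordinates used on $\mathrm M_3$, nor on the scaling of the $g_j$. Scale the $g_j$ over $\Kb$ to have determinant $1$, and use the coordinates $g\mapsto\tr(gg_k^{-1})$ for $1\le k\le9$. The eigenvalues of $g_jg_k^{-1}$ have product $1$, so their valuations are at least $-\rho_v(g_jg_k^{-1})$. Hence $g_j$ has height at most $9\rho_t$ in these coordinates, and the claim follows from Cramer's rule.

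For $u\in\mathcal S$, let $u^R$ be the normalization of $u\circ A_R^{-1}$. The matrices $A_RA_{R'}^{-1}$ have height $O(H)$. So $h(u^R)=h(u^{R'})+O(H)$, with an absolute implied constant.

\emph{The form.} For each $i\le N$, consider the forms
\begin{equation}\label{eq:ui}
g\longmapsto Q_0\bigl(g_{r,j_r}\cdots g_{t+2,j_{t+2}}\;g_{t+1,i}\;g\;g_{t-1,i}\;g_{t-2,j_{t-2}}\cdots g_{1,j_1}e_1\bigr).
\end{equation}
They take square values at all the $g_j$. We show that one of them, $u_i$, satisfies $h(u_i^R)\ge nH$ for all $R$.

Suppose first that $t\ge m+3$. For $2\le s\le m+1$, let $j_s$ range over two indices attaining $\rho_s$. Let $j_1$ range over $1,\ldots,7$, and put the remaining $j_s$ equal to $1$. By genericity, the tensors $g_{1,j_1}e_1\otimes g_{1,j_1}e_1$ form a frame in the $6$-dimensional space of symmetric tensors. The form \eqref{eq:ui} is an injective linear function of $w\otimes w$, where $w=g_{m+1,j_{m+1}}\cdots g_{1,j_1}e_1$. Passing to the action on symmetric tensors doubles $\rho$. So for any fixed $R$, Lemma~\ref{lm:growth} provides one of these $7\cdot2^m$ forms with $h(u_i^R)\ge c_0\sqrt m\,\rho_t$. For $m$ large, this gives $h(u_i^R)\ge nH$ for every $R$.

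If $t\le m+2$, we argue in the same way from the other end. We use the action on the $6$-dimensional space of ternary forms, the frame $Q_0\circ g_{r,j_r}$ with $j_r\le7$, and the indices $r-m\le s\le r-1$.

\emph{The derivations.} For each $i$, choose $R$ so that the level $q$ of $u_i^R$ is as large as possible. Put $u=u_i^R$. Among the $2n$ vectors $z_j^R$ with $j\notin R$, either $n$ have level less than $q$, or $n$ have level at least $q$. Take $n$ such vectors as the $z_j$.

In the first case, let $q_j$ be the level of $z_j$. Then (5a) holds.

In the second case, let $q_j=q$ for all $j$, and write $\partial=\partial_q$. Suppose (5b) fails for some $\xi$ and a set $R'$ of ten indices. Choose $G\in\GL_9(K^q)$ carrying $(z_j)_{j\in R'}$ to the standard frame, up to scalars. Each $Gz_j$ with $j\in R'$ is proportional to a constant vector. Differentiating, we find that these $z_j$ are all eigenvectors of $G^{-1}\partial G+\xi$, which is therefore a scalar. Consequently
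\[
\partial(u\circ G^{-1})=\bigl(u'-(G^{-1}\partial G)u\bigr)\circ G^{-1}
\]
is a multiple of $u\circ G^{-1}$. Its normalization $u_i^{R'}$ thus has derivative zero, and so has level at least $pq$. This contradicts the choice of $R$.

In both cases $q_j$ is at most the level of $z_j$, so $q_j\le H$. Properties (1)--(5) now hold for every $i$.

\emph{The choice of $i$.} Write $u_i=[Q\circ g_{t+1,i},\,g_{t-1,i}x]$, and put $A=A_R$. Each $z_j'$ is either zero or the derivative of $z_j$ at its own level. So as $i$ varies, the number of values taken by the tuple $((z_j),(z'_j),A,x,Q)$ is bounded in terms of $n$ and $m$. For each value, there are boundedly many non-zero polynomials over $K$, of degree at most $n$, that the pair $(g_{t-1,i},g_{t+1,i})$ must avoid for (6) to hold.

A non-zero polynomial over $K$ of degree at most $n$ in $18$ variables vanishes at fewer than $\binom{n+18}{18}$ of these pairs. Indeed, the determinant of all monomials of degree at most $n$, evaluated at that many of the pairs, is non-zero by $d$-genericity. Hence (6) holds for some $i$ once $N$ is large.
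\end{proof}

\section{Square values at moving points}\label{sec:moving}

The aim of this section is to show that $n$-configurations do not exist for large $n$. We first determine which vector fields preserve the family of quadrics $D_u=\{u=0\}\subset\PP(\mathrm M_3)$ with $u=[Q,x]$.

\subsection{Vector fields preserving the quadrics}
We work in this subsection over an algebraically closed field of characteristic $p>2$. Each $D_u$ is an irreducible quadric of rank $3$. For $u=[Q,x]$ we have $du_g(g')=2Q(gx,g'x)$, where $Q(\cdot,\cdot)$ is the associated bilinear form. We will use two observations.

\begin{enumerate}
\item[(V1)] Suppose $g$ has rank at least $2$, and $du_g(g')=0$ for a dense set of the pairs $(Q,x)$ with $gx\neq0$ and $Q(gx)=0$. Then $g'$ is a multiple of $g$. Indeed, varying $Q$ shows that $g'x$ is parallel to $gx$ for all $x$, and the coordinates of $gx$ have no common factor.
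\item[(V2)] Let $B$ be $\PP(\mathrm M_3)$ or a prime divisor in it. The variety of triples $(g,Q,x)$ with $g\in B$, $gx\ne0$ and $Q(gx)=0$ is irreducible. It dominates the space of pairs $(Q,x)$, since $\{gx=0\}$ has codimension $3$. So a property of the general $u$ also holds for the general $u$ through a general point of $B$.
\end{enumerate}

\begin{lm}\label{lm:rigid}
Let $\Gamma$ be an irreducible closed subvariety of the tangent bundle of an affine chart of $\PP(\mathrm M_3)$, which dominates the chart. Suppose that for general $u=[Q,x]$ there is a form $u'\in\mathcal S$ such that
\begin{equation}\label{eq:tangent}
u'(g)+du_g(g')=0\quad\text{for all }(g,g')\in\Gamma\text{ with }u(g)=0 .
\end{equation}
Then there is an endomorphism $\xi$ of $\mathrm M_3$ such that $g'-\xi g$ is a multiple of $g$ for all $(g,g')\in\Gamma$.
\end{lm}

\begin{proof}
By (V1) and (V2), a general fiber of $\Gamma$ over the chart is a single point. So, in affine coordinates, $\Gamma$ is generically the graph of a vector field $\zeta=(\zeta_1,\ldots,\zeta_8)$ for which the $f_i=\zeta_i^q$ are rational functions, for some power $q$ of $p$. Take $q$ minimal.

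Suppose $q>1$. Let $\nu=(\nu_i)$ be the gradient of $u$. On $D_u$ we have $\sum\nu_i^qf_i=-u'^{\,q}$. Differentiate this along $D_u$ at a general point $g$. We find that the covector $\Psi(\nu)=\sum\nu_i^q\,df_i$ at $g$ is a multiple of $\nu=du_g$. By continuity, this holds for all the covectors $g'\mapsto\varphi(g'x)$, where $x\ne0$ and $\varphi$ is a linear form vanishing at $gx$.

For fixed $x$ these covectors form a plane. Choose a basis $\nu,\nu'$ of it, and write $\Psi(\nu)=\alpha\nu$ and $\Psi(\nu')=\alpha'\nu'$. Then $\Psi(\nu+s\nu')=\alpha\nu+s^q\alpha'\nu'$ is a multiple of $\nu+s\nu'$ for every $s$. This forces $\alpha=\alpha'=0$. By (V1) these planes span the cotangent space, so $\Psi=0$. Thus $df_i=0$ for all $i$, and the $f_i$ are $p$th powers. This contradicts the minimality of $q$.

So $\zeta$ is a rational vector field on $\PP(\mathrm M_3)$. Suppose it has a pole of order $m\ge1$ along a prime divisor $B$ with local equation $\beta$. The vector field $\beta^m\zeta$ is regular and non-zero at a general point $g\in B$, and such a $g$ has rank at least $2$. For general $u$ through $g$, we have $du(\beta^m\zeta)=-\beta^mu'$ on $D_u$, so $du_g(\beta^m\zeta)=0$. This contradicts (V1). Hence $\zeta$ is a global vector field, and every global vector field on projective space comes from an endomorphism.
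\end{proof}

\subsection{The auxiliary polynomial}

\begin{pr}\label{pr:noconfig}
For some $n\ge10$ there is no $n$-configuration.
\end{pr}

\begin{proof}
Suppose there is one for every $n\ge10$. Fix a non-principal ultrafilter on these integers. ``For almost all $n$'' will refer to this ultrafilter. Let $K^*$ be the corresponding ultrapower of $K$, and $\Omega$ its algebraic closure. The configurations define $z_j,z_j'$ for all $j\ge1$, as well as $u,u',A,x,Q,a,b$, with coordinates in $K^*$. We use the same letters for these and for their representatives at stage $n$. Implied constants will be independent of $n$.

Let $F\subset K^*$ be the field generated by the coordinates of all the $z_j$ and $z_j'$. By \eqref{eq:deriv} and $q_j\le H$, every $f\in F$ satisfies $h(1:f)=O(H)$ for almost all $n$. By (1), the $z_j$ are algebraically independent points of the chart $\mathbf A^8$. By (6), the pair $(Q\circ b,ax)$ is generic over $F_1=F(A,x,Q)$. In particular $u(z_j)\ne0$.

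Among the closed subsets of $\mathbf A^8\times\mathbf A^8$ over $F$ containing infinitely many of the points $\gamma_j=(z_j,z_j')$, choose a minimal one, $\Gamma$. Discard the indices with $\gamma_j\notin\Gamma$. Every proper closed subset of $\Gamma$ contains only finitely many $\gamma_j$. So $\Gamma$ is irreducible with a dense set of rational points, and hence is geometrically irreducible. It dominates $\mathbf A^8$, because no hypersurface contains infinitely many of the $z_j$.

Consider the point
\[
y=(u\otimes u,\ u'\otimes u-u\otimes u')\in\PP\bigl((\mathcal S\otimes\mathcal S)^{\oplus2}\bigr)(K^*).
\]
Let $W$ be its Zariski closure over $F$. Let $\mathcal R$ be the homogeneous coordinate ring of $W$, and let $w=\dim W$. The genericity of $u$ gives $w\ge2$.

For $\gamma=(z,z')\in\Gamma$, define linear forms on $\mathcal S$ by $\ev_z(f)=f(z)$ and $\ev'_\gamma(f)=df_z(z')$. Put
\[
L_\gamma(s_1,s_2)=\bigl((\ev_z\otimes1)s_1,\ (\ev_z\otimes1)s_2+(\ev'_\gamma\otimes1)s_1\bigr),
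\]
and let $Z_\gamma$ be the linear subspace $\{L_\gamma=0\}$. We have
\begin{equation}\label{eq:L}
L_\gamma(y)=\bigl(u(z)\,u,\ (u'(z)+du_z(z'))\,u-u(z)\,u'\bigr).
\end{equation}
The forms $\ev_z$ span the dual of $\mathcal S$, so no point lies in every $Z_\gamma$.

\medskip
\emph{Step 1: for generic $\gamma\in\Gamma$, we have $\dim(W\cap Z_\gamma)\ge w-1$.}

Suppose not. By generic flatness, the Hilbert function of $\mathcal R/(L_\gamma)$ is constant on a dense open subset of $\Gamma$, and in degree $\kappa$ it is $O(\kappa^{w-2})$. On the other hand, $\dim\mathcal R_\kappa\ge\kappa^w/w!$. Fix a large $\kappa$, and a set $J$ of $200\kappa+45$ indices with $\gamma_j$ in that open subset. Counting dimensions gives a non-zero $\omega\in\mathcal R_\kappa$ which lies in the ideal $(L_{\gamma_j})$ for every $j\in J$. Then $\omega(y)\ne0$. For each $j\in J$, the value $\omega(y)$ is a combination of the coordinates of $L_{\gamma_j}(y)$, whose coefficients are forms of degree $\kappa-1$ over $F$ evaluated at $y$. These finitely many statements hold at stage $n$ for almost all $n$, and we now work at such a stage.

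Call a non-negative function of the place $v$ \emph{negligible} if its sum over all places is $O(H)$. Write $\gtrsim$ for an inequality that holds up to a negligible function. The functions $-v(z_j)$ and $q_je_v$ are negligible, and so is $\max(0,-v(f))$ for each fixed $f\in F$. Therefore
\begin{equation}\label{eq:omega}
v(\omega(y))-\kappa v(y)\ \gtrsim\ \lambda_{j,v}:=v(L_{\gamma_j}(y))-v(y)\ \gtrsim\ 0\qquad(j\in J).
\end{equation}

Put $a_{j,v}=v(u(z_j))-v(u)-2v(z_j)$. This is a non-negative multiple of $q_j\deg v$, and $\sum_va_{j,v}\ge h(u)$. For each set of $45$ indices in $J$, the determinant of the corresponding forms $\ev_{z_j}$ is non-zero. Take its valuation after scaling each $z_j$ to have valuation $0$, and let $b_v$ be the sum of these valuations over all such sets. The function $b_v$ is negligible. By Cramer's rule,
\begin{equation}\label{eq:44}
\text{at most $44$ of the numbers $a_{j,v}$, $j\in J$, exceed $b_v$.}
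\end{equation}

Obtain $J_1$ from $J$ by removing $45$ indices with the largest $q_j$. We claim that
\begin{equation}\label{eq:parity}
q_j\deg v\le\tfrac12a_{j,v}+b_v\qquad\text{whenever } j\in J_1\text{ and }a_{j,v}>0 .
\end{equation}
By (3), the integers $a_{j,v}/\deg v$ all have the same parity. If they are even, then $a_{j,v}\ge2q_j\deg v$, because $q_j$ is odd. If they are odd, they are all positive. By \eqref{eq:44}, one of the removed indices $k$ has $a_{k,v}\le b_v$, and then $q_j\deg v\le q_k\deg v\le a_{k,v}\le b_v$. This proves the claim.

Fix $j\in J_1$ and a place $v$. Write $q=q_j$ and $\partial=\partial_q$. Choose $c\in K^q$ such that $\hat u=cu$ has valuation $0$, and put $f=\hat u(z_j)$. By \eqref{eq:L} and the Leibniz rule,
\[
c^2y=(\hat u\otimes\hat u,\ \partial\hat u\otimes\hat u-\hat u\otimes\partial\hat u),\qquad
c^2L_{\gamma_j}(y)=(f\hat u,\ (\partial f)\hat u-f\,\partial\hat u).
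\]
The first formula and \eqref{eq:deriv} give $-qe_v\le v(c^2y)\le0$. Hence $h(y)\le2h(u)+O(H)$. The second gives $\lambda_{j,v}\gtrsim a_{j,v}-q\deg v$, since $v(f)=a_{j,v}+2v(z_j)$. Using \eqref{eq:parity} when $a_{j,v}>0$, and \eqref{eq:omega} otherwise, we conclude that $\lambda_{j,v}\gtrsim a_{j,v}/2$. By \eqref{eq:omega} and \eqref{eq:44},
\[
v(\omega(y))-\kappa v(y)\ \gtrsim\ \frac12\max_{j\in J_1}a_{j,v}\ \gtrsim\ \frac1{88}\sum_{j\in J_1}a_{j,v}.
\]
Sum over $v$ and apply the product formula to $\omega(y)$. This gives
\[
2\kappa\,h(u)\ge\frac{200\kappa}{88}\,h(u)-O(H).
\]
So $h(u)=O(H)$ for almost all $n$, contrary to (2).

\medskip
\emph{Step 2: we have $u'(z)+du_z(z')=0$ for all $(z,z')\in\Gamma(\Omega)$ with $u(z)=0$.}

By Step 1, the set $\{(\eta,\gamma)\in W\times\Gamma:\eta\in Z_\gamma\}$ has an irreducible component of dimension at least $w+\dim\Gamma-1$. Its fibers over $W$ are proper closed subsets of $\Gamma$. So this component dominates $W$, and its generic fiber has dimension $\dim\Gamma-1$. By \eqref{eq:L}, the two functions $u(z)$ and $u'(z)+du_z(z')$ therefore vanish on a common divisor of $\Gamma_\Omega$.

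It remains to see that the zero locus of $u(z)$ on $\Gamma_\Omega$ is irreducible. Identify $z$ with the matrix $g=A^{-1}z$. The rational map $\Gamma\dashrightarrow\PP^2$ given by $\gamma\mapsto g\,ax$ is dominant. Its base locus contains no divisor. Indeed, such a divisor would be one of the finitely many components of $\{\det g=0\}$, and none of these is annihilated by the generic vector $ax$. The conic $Q\circ b$ is generic over $F_1(ax)$. Bertini's theorem says that the preimage of a generic hyperplane, under a morphism from a geometrically irreducible variety with image of dimension at least $2$, is geometrically irreducible \cite[Th\'eor\`eme 6.3(4)]{Jouanolou}. Applying it to the Veronese embedding finishes Step 2.

\medskip
\emph{Step 3: conclusion.}

The existence of a form $u'$ satisfying \eqref{eq:tangent} is a constructible condition on $u$, defined over $F_1$. By Step 2 it holds at the generic point of the family of forms $[Q,x]$, transported by $A$. Lemma~\ref{lm:rigid} gives an endomorphism $\xi$ over $\overline{F_1}$ such that $z'-\xi z$ is a multiple of $z$ on $\Gamma$. The image of $\Gamma$ contains a dense subset of $D_u$. So Step 2 shows that $u'+\xi u$ vanishes on $D_u$, and we obtain
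\begin{equation}\label{eq:gauge}
u'+\xi u\in\Omega u,\qquad z'_j-\xi z_j\in\Omega z_j\quad\text{for all remaining } j .
\end{equation}

For ten values of $j$, \eqref{eq:gauge} is a system of linear equations over $K^*$ in $\xi$ and eleven scalars. It is solvable over $\Omega$, hence over $K^*$, hence over $K$ for almost all $n$. So (5b) fails for almost all $n$, and (5a) holds.

Thus $u'=0$, and $\xi u$ is a multiple of $u$. Since $u$ is generic over $\overline{F_1}$, the same is true of every form in the family. By (V1), $\xi z$ is a multiple of $z$ for general $z$, and so for all $z$. Then $z_j'$ is a multiple of $z_j$. The first coordinate of $z_j'$ is $0$ and that of $z_j$ is $1$, so $z_j'=0$. This contradicts (5a).
\end{proof}

\section{Proofs of the main theorems and an example}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
If every $T_{r,N}$ were dense, Propositions~\ref{pr:config} and~\ref{pr:noconfig} would contradict each other.
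\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:function} and Corollary~\ref{cor:sottile}]
We may assume $\eps\le1$. Take $r$ and $N$ from Theorem~\ref{thm:squares}. By Proposition~\ref{pr:chain}, for large $M$ the $\eps/2$-rational instances of the generically transverse problem $\mathcal C_{r,M}$ are not dense. Theorem~\ref{thm:density} now gives Theorem~\ref{thm:function}. The corollary is the case $K=\FF_p(t)$ and $\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
By the previous argument, it suffices to show that $T_{2,N}$ is not dense for large $N$. Let $B\subset\GL_3^4$ be the open set on which the four conics $Q_0\circ g_j$ have normal crossings. Let $\mathcal X\to B$ be the family of surfaces
\[
y_j^2=Q_0(g_jx),\qquad 1\le j\le4,
\]
in $\PP^6$. These are smooth complete intersections with canonical bundle $\mathcal O(1)$, so they are of general type.

Abramovich's theorem states that some fibered power of a smooth family of positive-dimensional varieties of general type over an irreducible base dominates a positive-dimensional variety of general type \cite[Theorem 0.1]{Abramovich}. Hence $\mathcal X^N_B$ dominates such a variety for all large $N$. By specialization, we may take this variety and the map to be defined over a number field containing $K$. The Bombieri--Lang conjecture then implies that $\mathcal X_B^N(K)$ is not dense.

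Suppose $T_{2,N}$ were dense. Taking $g_j=g_{2,j}$ and $x_i=g_{1,i}e_1$ gives a dense set of $K$-points of $B\times(\PP^2)^N$, all of whose preimages in $\mathcal X^N_B$ are defined over $K$. The variety $\mathcal X^N_B$ is irreducible and finite over $B\times(\PP^2)^N$. So $\mathcal X_B^N(K)$ would be dense, a contradiction.
\end{proof}

\subsection{Example}
The chain problem itself is enumerative over every infinite field $K$ of characteristic not $2$, so the extra step supplied by Theorem~\ref{thm:density} cannot be omitted.

To see this, choose the subspaces in decreasing order of $t$. Let the four subspaces of $W_t$ be as in the proof of Lemma~\ref{lm:four}, with distinct eigenvalues $\lambda_1,\ldots,\lambda_M\in K\setminus\{0,1\}$. The planes
\[
\pi_i=\langle(1,0,\lambda_i,0),\ (0,1,0,\lambda_i)\rangle\subset K^4
\]
are pairwise complementary. Fix an isomorphism $g_t\colon P\to P'$ over $K$, and identify $K^4$ with $\operatorname{graph}(g_t)\oplus K$. Let $\Lambda_t$ induce on $W_t$ the kernel of a map $W_t\to P\oplus P'\oplus K$ which is the identity on $P\oplus P'$ and carries $U_i$ onto $\pi_i$. Then $g_{t,I}=g_t$ for every pair $I$. All sequences $(I_1,\ldots,I_r)$ now lead to the same vector $x_{r+1}=g_r\cdots g_1x_1$, and we can choose $S$ so that $\Phi(x_{r+1})=y_1y_2$. The $2\binom M2^r$ solutions are distinct, and all are defined over $K$.

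When $K$ is a global function field of odd characteristic and $r$ and $M$ are suitably large, Proposition~\ref{pr:chain} confines all such instances to a proper closed subset. Lemma~\ref{lm:belkale} then prevents the instances induced by the larger problem from staying inside that subset.

\begin{thebibliography}{CHM97}

\bibitem[AB08]{AB} P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Abr97]{Abramovich} D.~Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997), 481--494.

\bibitem[Bel04]{BelkaleInv} P.~Belkale, \emph{Invariant theory of $\GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004), no.~69, 3709--3721.

\bibitem[Bel06]{BelkaleHorn} P.~Belkale, \emph{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006), 133--173.

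\bibitem[BL00]{BL} S.~Billey and V.~Lakshmibai, \emph{Singular loci of Schubert varieties}, Progress in Mathematics 182, Birkh\"auser, 2000.

\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem[CHM97]{CHM} L.~Caporaso, J.~Harris and B.~Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997), 1--35.

\bibitem[CUV12]{CUV} R.~Concei\c{c}\~ao, D.~Ulmer and J.~F. Voloch, \emph{Unboundedness of the number of rational points on curves over function fields}, New York J. Math. 18 (2012), 291--293.

\bibitem[Enf69]{Enflo} P.~Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. 8 (1969), 103--105.

\bibitem[Erd64]{Erdos} P.~Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964), 183--190.

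\bibitem[Ful84]{Fulton} W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conference Series 54, Amer. Math. Soc., 1984.

\bibitem[Jan03]{Jantzen} J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Jou83]{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem[Kle74]{Kleiman} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[Osg85]{Osgood} C.~F. Osgood, \emph{Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better}, J. Number Theory 21 (1985), 347--389.

\bibitem[PW15]{PW} H.~Pasten and J.~T.-Y. Wang, \emph{Extensions of B\"uchi's higher powers problem to positive characteristic}, Int. Math. Res. Not. (2015).

\bibitem[PV10]{PV} T.~Pheidas and X.~Vidaux, \emph{Corrigendum: The analogue of B\"uchi's problem for rational functions}, J. London Math. Soc. 82 (2010), 273--278.

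\bibitem[Ric09]{Richmond} E.~Richmond, \emph{A partial Horn recursion in the cohomology of flag varieties}, J. Algebraic Combin. 30 (2009), 1--17.

\bibitem[Sha13]{Shafarevich} I.~R. Shafarevich, \emph{Basic algebraic geometry 1}, third edition, Springer, 2013.

\bibitem[SV11]{SV} A.~Shlapentokh and X.~Vidaux, \emph{The analogue of B\"uchi's problem for function fields}, J. Algebra 330 (2011), 482--506.

\bibitem[Sot97]{Sottile} F.~Sottile, \emph{Enumerative geometry for the real Grassmannian of lines in projective space}, Duke Math. J. 87 (1997), 59--85. Section numbers refer to arXiv:alg-geom/9510017.

\bibitem[Ste86]{Steinmetz} N.~Steinmetz, \emph{Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes}, J. Reine Angew. Math. 368 (1986), 134--141.

\bibitem[Vak06]{Vakil} R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) 164 (2006), 489--512.

\bibitem[Voj00]{Vojta} P.~Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. 270, Amer. Math. Soc., 2000, 261--274.

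\bibitem[WTF26]{Weight} \emph{The Weight of Three Flags}, preprint, arXiv:2612.45309.

\end{thebibliography}

\end{document}
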